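\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1}.---{\itshape #2}\par\medskip}
\newcommand{\prf}{\noindent\textit{Proof}.---}

\begin{document}
\begin{center}
\large\textbf{The Kodaira Dimension of\\
Compact Complex Contact Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

Let $X$ be a connected complex manifold of dimension $2n+1\ge 3$. A
\textit{contact structure} on $X$ is given by a line bundle $L$ and a form
$\theta\in H^{0}(X,\Omega^{1}_{X}\otimes L)$ for which
$\theta\wedge(d\theta)^{n}$ trivializes $K_{X}\otimes L^{n+1}$. When $X$ is
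compact, we write $\kappa(X)$ for its Kodaira dimension and $a(X)$ for its
algebraic dimension.

Compact K\"ahler contact manifolds are now classified: they are the
projectivized tangent bundles and the adjoint varieties of simple Lie algebras.
Projective threefolds were treated by Ye ([20]). Druel treated projective
fivefolds whose canonical bundle is not nef, and proved that $\kappa(X)=-\infty$
for projective contact manifolds of any dimension ([7]). Demailly showed that
$K_{X}$ is not even pseudo-effective when $X$ is K\"ahler ([5]). Together with
the work of Kebekus, Peternell, Sommese and Wi\'sniewski ([13]) and of Liu
([14]), this reduces the classification to Fano manifolds, a case settled in the
recent preprint [16] (see also [10], [12]).

The first step of this classification is thus the negativity of the canonical
bundle. It persists for manifolds bimeromorphic to K\"ahler ones ([9]; see also
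[4]). For general compact contact manifolds, we know of no earlier result
describing the possible Kodaira dimensions. The standard examples are either
uniruled, like twistor spaces, or have torsion canonical bundle, like the
quotients of complex Heisenberg groups and the torus bundles of Foreman ([8]).

We prove a bound that needs no metric hypothesis, and show that the Kodaira
dimension can nevertheless be arbitrarily large.

\stm{Theorem}{{\rm(i)} Let $X$ be a compact complex contact manifold of
dimension $2n+1$. Then
$$\kappa(X)+a(X)\le 2n,\qquad\text{and in particular}\qquad\kappa(X)\le n.$$

{\rm(ii)} For every $d\ge1$ and every $j\in\{1,2,3\}$ there is a compact complex
contact manifold of dimension $4jd-1$ whose canonical bundle is semi-ample and
whose Kodaira dimension is $(2j-1)d$.

{\rm(iii)} There is a simply connected compact complex contact threefold of
Kodaira dimension $1$.}

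Every positive integer is therefore the Kodaira dimension of a contact manifold.
The first inequality of (i) is sharp in every dimension: the quotient of the
Heisenberg group by its Gaussian integer points has $\kappa=0$ and $a=2n$. By
(ii), the second is sharp in dimensions $3$, $7$ and $11$, and the value
$5(n+1)/6$ is reached whenever $6$ divides $n+1$. We have not determined the
largest value of $\kappa$ when $n\ne1,3,5$.

The proof of (i) starts from Druel's device of taking a root of a
pluricanonical section ([7], Prop.~2), and uses an integration by parts in the
spirit of [5]. The examples combine three known ideas: the integrable systems of
Donagi and Markman ([6]), the weight three Hodge structures that Gross attaches
to tube domains ([11]), and the use of units of a number field to make a
quotient compact, as in the manifolds of Oeljeklaus and Toma ([15]).

\head{1. Background}

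Let $(X,L,\theta)$ be a contact manifold and let $Y$ be the complement of the
zero section in $L^{-1}$. The form $\theta$ defines a $1$-form $\vartheta$ on
$Y$, and $\omega=d\vartheta$ is symplectic. Conversely, suppose that $\C^{*}$
acts holomorphically, freely and properly on a holomorphic symplectic manifold
$(Y,\omega)$, with $t^{*}\omega=t\omega$. Then $X=Y/\C^{*}$ is a contact
manifold and $Y$ is obtained from it in this way ([2], \S1). Sections of $L^{k}$
are the holomorphic functions on $Y$ that are homogeneous of degree $k$, and
meromorphic functions on $X$ have degree $0$. The \textit{Poisson bracket} on
$Y$ is defined by
$$\{f,g\}\,\omega^{n+1}=(n+1)\,df\wedge dg\wedge\omega^{n}.$$
It comes from a non-degenerate alternating form on each cotangent space.

On a compact connected complex manifold, algebraically independent meromorphic
functions have linearly independent differentials at a general point. One has
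$\kappa\le a$, and $\kappa$ is invariant under finite \'etale covers ([18]).

We shall also use the following four results.
\begin{enumerate}
\item Let $G$ be a connected reductive group over a number field $F$, containing
no non-trivial $F$-split torus. Then every arithmetic subgroup of $G(F)$ is
discrete and cocompact in $G(F\otimes_{\mathbb{Q}}\R)$, and has a torsion-free
subgroup of finite index ([3], \S8 and \S17).
\item Over the quaternion division algebra of a $p$-adic field, with its
standard involution, there is an anisotropic skew-hermitian form of rank $3$
(Tsukamoto; see [17], Ch.~10, \S3). It can be diagonalized, so there are
anisotropic diagonal forms of ranks $1$, $2$ and $3$.
\item Let $O$ be a maximal order in the quaternion algebra of discriminant $6$
over $\mathbb{Q}$, and let $O^{1}$ be its group of units of norm $1$. Then
$O^{1}/\{\pm1\}$ is a cocompact Fuchsian group of signature $(0;2,2,3,3)$
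([19], Ch.~37).
\item Let a group $G$ act properly discontinuously on a simply connected
manifold. The fundamental group of the quotient is $G/N$, where $N$ is generated
by the elements having a fixed point ([1]).
\end{enumerate}

\head{2. Proof of the theorem}

The following lemma is a variant of the classical fact that holomorphic forms of
degree $\dim Z-1$ on a compact complex manifold $Z$ are closed.

\stm{Lemma}{Let $Z$ be a compact connected complex manifold of dimension $N$,
$\beta$ a holomorphic $(N-2)$-form and $f$ a meromorphic function on $Z$. Then
$d\beta\wedge df=0$.}

\prf After a modification of $Z$ we may assume that $f$ is a holomorphic map to
$\PP^{1}$. Let $\eta$ be the pull-back of the Fubini--Study form. The form
$$d\beta\wedge\overline{d\beta}\wedge\eta
=d\bigl(\beta\wedge\overline{d\beta}\wedge\eta\bigr)$$
has integral zero. Away from the poles of $f$ it is a non-zero constant multiple
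of the non-negative form
$$i^{N^{2}}(1+|f|^{2})^{-2}\,(d\beta\wedge df)\wedge\overline{(d\beta\wedge df)},$$
which must therefore vanish.\qed

\stm{Proposition 1}{Let $X$ be a compact contact manifold and let
$s\in H^{0}(X,L^{-k})$ with $k\ge1$. Then $\{s,f\}=0$ for every meromorphic
function $f$ on $X$.}

\prf We may assume $s\ne0$. As a function on $Y$, the section $s$ sends
$y\in L^{-1}_{x}\setminus\{0\}$ to $s(x)/y^{k}$. The equation $y^{k}=s(x)$
defines a compact hypersurface in the total space of $L^{-1}$, finite over $X$.
Let $Z$ be a desingularization of one of its irreducible components,
$\pi:Z\to X$ the projection, and $\sigma\in H^{0}(Z,\pi^{*}L^{-1})$ the
tautological section. Then $\alpha=\sigma\,\pi^{*}\theta$ is a holomorphic
$1$-form on $Z$. The lemma, applied to $\beta=\alpha\wedge(d\alpha)^{n-1}$,
gives
$$(d\alpha)^{n}\wedge d(f\circ\pi)=0.$$

Near a general point, $\sigma$ identifies $Z$ with an open subset $U$ of the
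smooth hypersurface $\{s=1\}\subset Y$, and $\sigma^{*}\vartheta=\alpha$. So
$\omega^{n}\wedge df$ pulls back to zero on $U$. This means that
$ds\wedge df\wedge\omega^{n}$, hence $\{s,f\}$, vanishes at the points of $U$.
The meromorphic function $\{s,f\}$ is homogeneous and $\C^{*}\cdot U$ is open in
the connected manifold $Y$. Hence $\{s,f\}=0$.\qed

\stm{Theorem 1}{A compact contact manifold $X$ of dimension $2n+1$ satisfies
$\kappa(X)+a(X)\le2n$ and $\kappa(X)\le n$.}

\prf We may assume that $\kappa=\kappa(X)\ge0$. Put $a=a(X)$. Since
$K_{X}\simeq L^{-n-1}$, there are $k\ge1$ and non-zero sections
$s_{0},\dots,s_{\kappa}$ of $L^{-k}$ such that
$s_{1}/s_{0},\dots,s_{\kappa}/s_{0}$ are algebraically independent. Let
$f_{1},\dots,f_{a}$ be algebraically independent meromorphic functions on $X$.
In the cotangent space of $Y$ at a general point, consider
$$P=\langle ds_{0},\dots,ds_{\kappa}\rangle,\qquad
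P'=\langle ds_{0},df_{1},\dots,df_{a}\rangle.$$
The vector field generating the action of $\C^{*}$ kills the functions
$s_{i}/s_{0}$ and $f_{l}$, but not $s_{0}$. Thus $\dim P=\kappa+1$ and
$\dim P'=a+1$. By Proposition~1,
$$\{s_{i},f_{l}\}=0\qquad\text{and}\qquad
\{s_{0},s_{i}\}=s_{0}\{s_{0},s_{i}/s_{0}\}=0.$$
So $P$ and $P'$ are orthogonal for a non-degenerate form on a space of dimension
$2n+2$, and $(\kappa+1)+(a+1)\le2n+2$. The second inequality follows from
$\kappa\le a$.\qed

\stm{Corollary}{Let $X$ be a compact contact manifold of dimension $2n+1$ with
$K_{X}$ semi-ample and $\kappa(X)=n$. Then the general fibre of its Iitaka
fibration is a finite \'etale quotient of a complex torus.}

\prf Take a basis $s_{0},\dots,s_{N}$ of $H^{0}(X,L^{-k})$, with $k$ large and
divisible. It defines a proper map $Y\to\C^{N+1}\setminus\{0\}$ whose image has
dimension $n+1$. Let $T$ be a connected component of a general fibre. It is a
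compact manifold of dimension $n+1$, and $n+1$ of the $ds_{i}$ are independent
along it. The $s_{i}$ Poisson commute by Proposition~1. The corresponding
Hamiltonian vector fields therefore commute and trivialize the tangent bundle of
$T$, so $T$ is a torus. It is finite and \'etale over a fibre of the Iitaka
fibration.\qed

\medskip
We therefore look for examples among torus fibrations. Let $V$ be a real vector
space of dimension $2m\ge4$ with a lattice $V_{\Z}$. Call a connected, locally
closed complex submanifold $\Omega\subset V_{\C}\setminus\{0\}$ a
\textit{period cone} if it is stable under $\C^{*}$ and
$$V_{\C}=T_{z}\Omega\oplus\overline{T_{z}\Omega}\qquad\text{for all }z\in\Omega.$$
The next statement is the construction of [6], in the form that we need.

\stm{Proposition 2}{Let $\Omega$ be a period cone and let
$\Gamma\subset GL(V_{\Z})$ be a subgroup preserving $\Omega$. Suppose that
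$\Gamma\times\C^{*}$ acts freely and properly on $\Omega$, with compact quotient
$S$. Then there is a compact contact manifold $X$ of dimension $2m-1$ with a
holomorphic submersion $X\to S$ whose fibres are complex tori. The bundle
$L^{-1}$ is the pull-back of the line bundle associated with the $\C^{*}$-bundle
$\Gamma\backslash\Omega\to S$.}

\prf Extend each $\lambda\in V^{*}$ to a $\C$-linear function on $V_{\C}$. If it
vanishes on $T_{z}\Omega$, then it vanishes on the conjugate space, so it is
zero. Comparing dimensions, we see that
$$\Omega\times V^{*}\longrightarrow T^{*}\Omega,\qquad
(z,\lambda)\longmapsto\lambda|_{T_{z}\Omega}$$
is an isomorphism of real vector bundles. We use it to transport the complex
structure and the canonical symplectic form $\omega$ of $T^{*}\Omega$ to
$\Omega\times V^{*}$. Three groups act on this manifold.
\begin{itemize}
\item The dual lattice $\Lambda\subset V^{*}$ acts by translations. On
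$T^{*}\Omega$, an element $\lambda\in\Lambda$ acts by adding the exact
holomorphic form $d(\lambda|_{\Omega})$. This action is holomorphic and
symplectic.
\item The group $\Gamma$ acts by
$\gamma(z,\lambda)=(\gamma z,\lambda\circ\gamma^{-1})$. This is the cotangent
lift of its action on $\Omega$, so it is holomorphic and symplectic.
\item The group $\C^{*}$ acts by $t(z,\lambda)=(tz,\lambda)$. This is the
cotangent lift of $z\mapsto tz$ followed by multiplication by $t$ in the fibres.
It is holomorphic, and $t^{*}\omega=t\omega$.
\end{itemize}
Together they give an action of $(\Lambda\rtimes\Gamma)\times\C^{*}$, which is
free and proper by hypothesis. Hence
$Y=(\Lambda\rtimes\Gamma)\backslash(\Omega\times V^{*})$ is a holomorphic
symplectic manifold and $X=Y/\C^{*}$ is a contact manifold. The map $X\to S$ is
a holomorphic submersion with fibres $T^{*}_{z}\Omega/\Lambda$, and is a
differentiable fibre bundle. So $X$ is compact. The last assertion holds because
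$Y\to\Gamma\backslash\Omega$ is $\C^{*}$-equivariant.\qed

\medskip
By the same formula as for $\Gamma$, an element of $GL(V_{\Z})$ that preserves
$\Omega$ and normalizes $\Gamma$ acts on $Y$, preserving $\omega$ and commuting
with $\C^{*}$. It thus acts on $(X,L,\theta)$.

\stm{Theorem 2}{Let $d\ge1$ and $j\in\{1,2,3\}$. There are a compact contact
manifold $X$ of dimension $4jd-1$, a projective manifold $M$ of dimension
$(2j-1)d$ with an ample line bundle $H$, and a surjective holomorphic submersion
$\psi:X\to M$ with connected fibres, such that
$$L^{-d}\simeq\psi^{*}H\qquad\text{and}\qquad K_{X}\simeq\psi^{*}H^{2j}.$$
In particular $K_{X}$ is semi-ample and $\kappa(X)=(2j-1)d$.}

\prf We construct the data of Proposition~2.

\medskip
\textit{The lattice.} Let $F$ be a totally real number field of degree $d$. Let
$B$ be a quaternion algebra over $F$ that is split at all real places and
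ramified at some finite place $\mathfrak{p}$. Let $O\subset B$ be a maximal
order, and put
$$V_{\Z}=O^{j},\qquad V=B^{j}\otimes_{\mathbb{Q}}\R=\bigoplus_{v}V_{v},$$
where $v$ runs over the $d$ real places. Given pure quaternions
$q_{1},\dots,q_{j}$, consider the skew-hermitian form
$h(u,u')=\sum\bar{u}_{l}q_{l}u'_{l}$ on the right $B$-module $B^{j}$.

At a real place, identify $B_{v}$ with $M_{2}(\R)$. Then
$\bar{b}=E^{-1}b^{T}E$, where
$E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and
$q\mapsto Eq$ is a bijection from pure quaternions to symmetric matrices. The
space $V_{v}$ is the space $\R^{2j}\otimes\R^{2}$ of $2j\times2$ matrices, and
$$h(u,u')=E^{-1}u^{T}Q_{v}u',\qquad Q_{v}=\mathrm{diag}(Eq_{1},\dots,Eq_{j}).$$
We choose the $q_{l}$ so that:
\begin{itemize}
\item at every real place, $Eq_{1}$ is positive definite and $Eq_{l}$ is
negative definite for $l>1$;
\item the form $h$ is anisotropic over $B_{\mathfrak{p}}$.
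\end{itemize}
These conditions are open, the second one because the projective space of
$B_{\mathfrak{p}}^{j}$ is compact. The second can be met by (2) of Section~1,
since $j\le3$. Weak approximation then provides pure quaternions in $B$
satisfying both.

The group $G=SU(h)\times SL_{1}(B)$ acts on $B^{j}$ by $(g,b)u=gub^{-1}$. It
contains no non-trivial $F$-split torus. Indeed, $B$ is a division algebra, and
a weight space of non-zero weight for a split torus of $SU(h)$ would be
isotropic. At each real place $G$ is $SO(Q_{v})\times SL_{2}(\R)$, acting on the
two factors of $V_{v}$, and $Q_{v}$ has signature $(2,2j-2)$.

\medskip
\textit{The period cone.} Let $W_{v}$ be one of the two connected components of
$$\{w\in\C^{2j}\ :\ Q_{v}(w,w)=0,\ Q_{v}(w,\bar{w})>0\},$$
and put
$$\Omega_{v}=\{w\otimes x\ :\ w\in W_{v},\ x\in\C^{2},\
\mathrm{Im}(x_{1}\bar{x}_{2})>0\},\qquad\Omega=\prod_{v}\Omega_{v}.$$
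The set $\Omega_{v}$ is open in the punctured cone over the product of a smooth
quadric and a line. It is a manifold of dimension $2j$. For $w\in W_{v}$, write
$\C^{2j}=\C w\oplus\C\bar{w}\oplus N$, where $N=\overline{N}$ is the orthogonal
complement of $w$ and $\bar{w}$. The vectors $x$ and $\bar{x}$ form a basis of
$\C^{2}$. The tangent space at $w\otimes x$ and its conjugate are
\begin{align*}
T&=\C(w\otimes x)\oplus\C(w\otimes\bar{x})\oplus(N\otimes x),\\
\overline{T}&=\C(\bar{w}\otimes\bar{x})\oplus\C(\bar{w}\otimes x)\oplus(N\otimes\bar{x}).
\end{align*}
They are complementary. So $\Omega$ is a period cone, of dimension $m=2jd$.

\medskip
\textit{The group.} The torus $(\C^{*})^{d}$ acts on $\Omega$ by scaling the
factors, and the quotient $\mathcal{D}$ is a hermitian symmetric domain of
dimension $(2j-1)d$. The identity component of $G(F\otimes_{\mathbb{Q}}\R)$
preserves $\Omega$ and acts transitively on $\mathcal{D}$ with compact
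stabilizers. Let $\Gamma_{1}$ be a torsion-free subgroup of finite index of the
stabilizer of $V_{\Z}$ in $G(F)$, contained in this identity component. By (1)
of Section~1, it acts freely, properly and cocompactly on $\mathcal{D}$. Thus
$M=\Gamma_{1}\backslash\mathcal{D}$ is a compact manifold and
$\Gamma_{1}\backslash\Omega\to M$ is a principal $(\C^{*})^{d}$-bundle.

Let $\mathcal{U}$ be the group of totally positive units of $F$. It preserves
$V_{\Z}$, commutes with $\Gamma_{1}$, and acts on $\Omega$ through
$(\C^{*})^{d}$ by means of the real embeddings of $F$. By Dirichlet's theorem,
the logarithm maps $\mathcal{U}$ isomorphically onto a lattice in the hyperplane
of $\R^{d}$ where the coordinates have sum zero. Hence
$\mathcal{U}\times\C^{*}$, with $\C^{*}$ embedded diagonally, is a closed
cocompact subgroup of $(\C^{*})^{d}$.

Put $\Gamma=\Gamma_{1}\times\mathcal{U}$. Then $\Gamma\times\C^{*}$ acts freely
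and properly on $\Omega$. The quotient $S$ is a principal bundle over $M$ under
the compact connected group $(\C^{*})^{d}/(\mathcal{U}\times\C^{*})$.
Proposition~2 gives a compact contact manifold $X$ of dimension $4jd-1$ and a
submersion $\psi:X\to S\to M$ with connected fibres.

\medskip
\textit{The canonical bundle.} Let $H$ be the line bundle on $M$ obtained by
descending the tensor product of the $d$ tautological line bundles on
$\mathcal{D}$. The $v$-th of these carries the invariant metric
$$\|w\otimes x\|^{2}=Q_{v}(w,\bar{w})\,\mathrm{Im}(x_{1}\bar{x}_{2}).$$
The hermitian form $Q_{v}(w,\bar{w})$ is positive on $\C w$ and negative
definite on $N$, which gives the tangent directions to the quadric. The
hermitian form $\mathrm{Im}(x_{1}\bar{x}_{2})$ has signature $(1,1)$. The
curvature of this metric is therefore positive on the $v$-th factor of
$\mathcal{D}$. So $H$ is positive, and it is ample by Kodaira's theorem.

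The map $(z_{v})\mapsto\bigotimes_{v}z_{v}$ on $\Omega$ is
$\Gamma_{1}$-equivariant and homogeneous of degree $d$. It is invariant under
$\mathcal{U}$, because totally positive units have norm $1$. It thus induces an
isomorphism $L^{-d}\simeq\psi^{*}H$, and
$K_{X}\simeq L^{-2jd}\simeq\psi^{*}H^{2j}$. Since
$\psi_{*}\mathcal{O}_{X}=\mathcal{O}_{M}$, we get $\kappa(X)=\dim M$.\qed

\medskip
These manifolds have infinite fundamental group. In dimension $3$, a quotient by
an involution makes it finite.

\stm{Theorem 3}{There is a simply connected compact contact threefold of Kodaira
dimension $1$.}

\prf In the preceding construction take $d=j=1$, with $B$ and $O$ as in (3) of
Section~1. The group $O^{1}$ has an element $q_{1}$ with $q_{1}^{2}=-1$. It is
a pure quaternion, and after a change of sign $Eq_{1}$ is positive definite.
Left multiplication by $q_{1}$ is an automorphism $J$ of $V_{\Z}=O$. It commutes
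with the action of $O^{1}\subset SL_{1}(B)$ and acts on $\Omega$ as a scalar
$\pm i$. Here $\mathcal{D}$ is the upper half-plane.

\medskip
\textit{Step 1: a hyperelliptic curve.} We have
$$O^{1}/\{\pm1\}=\langle g_{1},g_{2},g_{3},g_{4}\mid
g_{1}^{2}=g_{2}^{2}=g_{3}^{3}=g_{4}^{3}=g_{1}g_{2}g_{3}g_{4}=1\rangle.$$
Let this group act transitively on six letters by
$$g_{1},g_{2}\mapsto(1\,4),\qquad g_{3},g_{4}^{-1}\mapsto(1\,2\,3)(4\,5\,6),$$
and let $\Delta$ be the stabilizer of a letter. The corresponding cover of
$\PP^{1}$ has degree $6$ and total ramification $1+1+4+4=10$, so it has genus
$0$. Each of $g_{1}$ and $g_{2}$ fixes four letters, while $g_{3}$ and $g_{4}$
fix none. Hence $\Delta\backslash\mathcal{D}$ is $\PP^{1}$ with exactly eight
orbifold points, all of order $2$, and $\Delta$ is generated by involutions.

The double cover $p:C\to\PP^{1}$ branched at these eight points has genus $3$.
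It is uniformized by a torsion-free subgroup $\Delta_{0}\subset\Delta$ of
index $2$. This surface group lifts to $SL_{2}(\R)$, and its lifts form a torsor
under $\mathrm{Hom}(\Delta_{0},\pm1)$. All of them lie in $O^{1}$. Each lift
defines a line bundle $H$ on $C$ as above, with $H^{2}\simeq K_{C}$. Twisting
the lift by a character twists $H$ by the corresponding $2$-torsion line bundle.
So the lifts correspond bijectively to the square roots of $K_{C}$.

Since $K_{C}\simeq p^{*}\mathcal{O}(2)$, there is a unique lift $\Gamma$ with
$H\simeq p^{*}\mathcal{O}(1)$. Let $\psi:X_{0}\to C$ be the contact threefold
attached to $\Gamma$ by Proposition~2. Then $L^{-1}\simeq\psi^{*}H$.

\medskip
\textit{Step 2: an involution.} Let $\gamma\in O^{1}$ lift an involution of
$\Delta$, so that $\gamma^{2}=-1$. It induces the hyperelliptic involution of
$C$, which preserves the isomorphism class of $H$. By uniqueness of the lift,
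$\gamma$ normalizes $\Gamma$. The two elements $\pm\gamma J$ are then
involutions of $V_{\Z}$ that preserve $\Omega$ and normalize $\Gamma$. On $H$
they induce the two involutive lifts of the hyperelliptic involution. Let
$\iota$ be the one that induces the natural lift to $p^{*}\mathcal{O}(1)$.

It acts on $(X_{0},L,\theta)$. In a local frame of $L$ pulled back from
$\PP^{1}$, the form $\theta$ is an $\iota$-invariant $1$-form. At a fixed point,
the differential of $\iota$ acts trivially on $T_{X_{0}}/\ker\theta$ and acts on
the plane $\ker\theta$ as a symplectic involution. As $\iota$ is not the
identity, the latter is $-1$. So in suitable local coordinates
$$\iota(x,y,z)=(-x,-y,z).$$

\medskip
\textit{Step 3: the quotient.} Blow up the fixed curves of $\iota$ and let
$X_{1}$ be the quotient of the blow-up by $\iota$. It is a compact manifold,
covered near the exceptional divisors by charts $(u,v,z)=(x^{2},y/x,z)$ and
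their analogues with $x$ and $y$ exchanged. The bundle $L$ descends to $X_{1}$,
being pulled back from $\PP^{1}$. On the blow-up, $\iota$ is locally a
reflection, so the invariant form $\theta$ descends to a holomorphic form.
Since
$$du\wedge dv\wedge dz=2\,dx\wedge dy\wedge dz,$$
the form $\theta\wedge d\theta$ has no zero on $X_{1}$. Thus $X_{1}$ is a
contact threefold. Its canonical bundle is the pull-back of $\mathcal{O}(2)$
under a map onto $\PP^{1}$ with connected fibres, so $\kappa(X_{1})=1$.

\medskip
\textit{Step 4: the fundamental group.} The map $X_{1}\to X_{0}/\iota$ is
locally an isomorphism or the product of a disc with the minimal resolution of
an ordinary double point of a surface. It therefore induces an isomorphism of
fundamental groups.

The group $\widetilde{\Delta}=\langle\Gamma,\iota\rangle$ maps isomorphically
onto $\Delta$, and $X_{0}/\iota$ is the quotient of the contractible manifold
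$\mathcal{D}\times V^{*}$ by $\Lambda\rtimes\widetilde{\Delta}$. The group
$\widetilde{\Delta}$ is generated by involutions, each of which fixes a point of
$\mathcal{D}\times\{0\}$. By (4) of Section~1, $\pi_{1}(X_{1})$ is a quotient of
$\Lambda/(g-1)\Lambda$ for every $g\in\Gamma$. If $g\ne1$, then $g-1$ is
invertible on $V^{*}$ because $B$ is a division algebra, so this group is
finite.

The universal cover of $X_{1}$ is therefore a compact contact threefold, and its
Kodaira dimension is $1$.\qed

\bigskip\bigskip
\centerline{\textbf{References}}
\medskip
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[1] M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a
discontinuous group}, Proc. Cambridge Philos. Soc. 64, 299--301, 1968.

[2] A.~Beauville, \emph{Fano contact manifolds and nilpotent orbits}, Comment.
Math. Helv. 73, 566--583, 1998.

[3] A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

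[4] J.~Buczy\'nski, T.~Peternell, \emph{Contact Moishezon threefolds with second
Betti number one}, arXiv:1201.3705, 2012.

[5] J.-P.~Demailly, \emph{On the Frobenius integrability of certain holomorphic
$p$-forms}, Complex geometry (G\"ottingen, 2000), Springer, 93--98, 2002.

[6] R.~Donagi, E.~Markman, \emph{Cubics, integrable systems, and Calabi--Yau
threefolds}, Israel Math. Conf. Proc. 9, 199--221, 1996.

[7] S.~Druel, \emph{Structures de contact sur les vari\'et\'es alg\'ebriques de
dimension 5}, C. R. Acad. Sci. Paris S\'er. I 327, 365--368, 1998.

[8] B.~Foreman, \emph{Boothby--Wang fibrations on complex contact manifolds},
Differential Geom. Appl. 13, 179--196, 2000.

[9] K.~Frantzen, T.~Peternell, \emph{On the bimeromorphic geometry of compact
complex contact threefolds}, arXiv:0910.4483, 2009.

[10] B.~Fu, \emph{The classification of Fano contact manifolds revisited},
arXiv:2611.01423, 2026.

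[11] B.~H.~Gross, \emph{A remark on tube domains}, Math. Res. Lett. 1, 1--9,
1994.

[12] Z.~Hu, K.~Liu, X.~Wan, \emph{Transverse rational curves and the homogeneity
of contact Fano manifolds}, arXiv:2610.38736, 2026.

[13] S.~Kebekus, T.~Peternell, A.~J.~Sommese, J.~Wi\'sniewski, \emph{Projective
contact manifolds}, Invent. Math. 142, 1--15, 2000.

[14] J.~Liu, \emph{Compact K\"ahler contact manifolds}, arXiv:2604.26425, 2026.

[15] K.~Oeljeklaus, M.~Toma, \emph{Non-K\"ahler compact complex manifolds
associated to number fields}, Ann. Inst. Fourier 55, 161--171, 2005.

[16] OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture},
preprint, September 2026.

[17] W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss.
270, Springer, 1985.

[18] K.~Ueno, \emph{Classification theory of algebraic varieties and compact
complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

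[19] J.~Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer,
2021.

[20] Y.-G.~Ye, \emph{A note on complex projective threefolds admitting
holomorphic contact structures}, Invent. Math. 115, 311--314, 1994.

\endgroup
\end{document}
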